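\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\les}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\Sl}{\mathcal S}
\newcommand{\Ha}{\mathcal H^1}
\newcommand{\A}{\mathcal A}
\newcommand{\FV}{\mathcal F_V}
\newcommand{\one}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\title[Spectral multipliers without spectral assumptions]{Spectral multipliers without spectral assumptions: threshold states, endpoint bounds, and the Hardy space}
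\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study H\"ormander--Mihlin multipliers of $H=-\Delta+V$ on $\R^3$, for every real $V$ in the closure of the test functions under the global Kato norm. Nothing is assumed about eigenvalues or resonances.

All such multipliers are of weak type $(1,1)$ if and only if every zero energy state lies in $L^{3/2}$. Otherwise the exact range of $L^p$ boundedness is $3/2<p<3$, and the weak type bound holds precisely on an explicit subspace of codimension at most four. We also find the necessary and sufficient condition on $V$ for the Hardy space bound of Beceanu and Goldberg. For potentials of one sign it is a scale-invariant $L\log L$ condition.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper determines which of the classical bounds for radial singular integrals on $\R^3$ remain true for $H=-\Delta+V$, when $V$ is real and is controlled only in the scaling-critical norm
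$$
\|V\|_\K=\sup_{y\in\R^3}\int_{\R^3}\frac{|V(x)|}{|x-y|}\,dx.
$$
Our sole standing hypothesis is that $V$ lies in $\K_0$, the closure of $C_c^\infty$ in this norm.

\subsection{Main result}
Fix an even $\beta\in C_c^\infty((-2,2))$, equal to $1$ on $[-1,1]$ and nonincreasing on $[0,\infty)$, and let $\phi(\tau)=\beta(\tau)-\beta(2\tau)$. Multipliers $m:(0,\infty)\to\mathbb C$ are extended evenly, and $m(\sqrt H)$ always includes the projection $P_c=\one_{(0,\infty)}(H)$. H\"ormander's condition is
\be\label{hor}
M_s=\sup_{\lambda>0}\|\phi\,m(\lambda\,\cdot)\|_{H^s}<\infty\quad\text{for some }s>\tfrac32.
\ee
We call $m$ a Mihlin multiplier if $|m^{(k)}(\tau)|\les_k|\tau|^{-k}$ for all $k$.

Beceanu and Goldberg \cite[Theorem 1.1]{BG3}, improving on \cite{Hon} and \cite{BG1}, proved that (\ref{hor}) makes $m(\sqrt H)$ of weak type $(1,1)$ and $L^p$-bounded for $1<p<\infty$, with kernel in $L^\infty_yL^{1,\infty}_x$. They assume that $H$ has no eigenvalue or resonance at zero and no positive eigenvalue. We remove these hypotheses. The outcome depends on one finite-dimensional space.

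\begin{definition}
With $G=(-\Delta)^{-1}$, the space of zero energy states is $\N=\{\psi\in L^\infty\mid\psi+GV\psi=0\}$. Let $\N_1=\N\cap L^2$ and $\N_2=\N\cap L^{3/2}$. Zero is a resonance if $\N\ne\N_1$. The space of \emph{slow states} is
$$
\Sl=\Big\{\psi\in\N\ \Big|\ \int\psi\chi=0\text{ for all }\chi\in\N_2\Big\}.
$$
\end{definition}

By Lemma \ref{decay} these integrals converge, $\N=\Sl\oplus\N_2$, and $\dim\Sl\le4$. We say that $f\in L^p$, $1\le p<\frac32$, annihilates $\Sl$ if $\int f\psi=0$ for all $\psi\in\Sl$.

\begin{theorem}[Main Theorem]\label{main}
Let $V\in\K_0$ and let $m$ satisfy (\ref{hor}). Then $T=m(\sqrt H)$ extends to a bounded operator from $L^1$ to $L^{1,\infty}+L^2$, and the following hold.
\begin{enumerate}
\item $T$ is bounded on $L^p$ for $\frac32<p<3$, and from $L^{p,1}$ to $L^{p,\infty}$ for $p=\frac32$ and $p=3$. If zero is not a resonance, $T$ is of weak type $(\frac32,\frac32)$.
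\item If $f$ annihilates $\Sl$, then $\|Tf\|_{L^{1,\infty}}\les\|f\|_{L^1}$, and $\|Tf\|_{L^p}\les\|f\|_{L^p}$ for $1<p<\frac32$.
\item If $\Sl=0$, that is, if $\N\subset L^{3/2}$, then $T$ is of weak type $(1,1)$, it is bounded on $L^p$ for $1<p<\infty$, and $T(x,y)\in L^\infty_yL^{1,\infty}_x$.
\end{enumerate}
Each norm is at most $C(V,s,p)M_s$.
\end{theorem}

The restrictions in this theorem are necessary for each individual potential.

\begin{theorem}\label{sharp}
Let $V\in\K_0$.
\begin{enumerate}
\item If $\Sl\ne0$, there is a Mihlin multiplier $m$ such that $m(\sqrt H)$ is unbounded on $L^p$ for all $p\notin(\frac32,3)$.
\item If zero is a resonance, there is a Mihlin multiplier $m$ such that $m(\sqrt H)$ is not of weak type $(\frac32,\frac32)$.
\item If $1\le p<\frac32$ and $f\in L^p$ does not annihilate $\Sl$, there is a Mihlin multiplier $m$ such that $m(\sqrt H)f\notin L^{p,\infty}$.
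\end{enumerate}
\end{theorem}

\begin{remark}
Every case occurs. The well $V=-\kappa^2\one_{|x|<1}$ has a zero energy state of angular momentum $\ell$ exactly when $J_{\ell-1/2}(\kappa)=0$. Thus $\kappa=\pi/2$ gives a resonance, $\kappa=\pi$ gives $\dim\Sl=3$ and no resonance, and $\tan\kappa=\kappa>0$ gives $\N\ne0$ and $\Sl=0$.
\end{remark}

For rapidly decaying potentials, the range $\frac32<p<3$ and the role of the first moments of $V\psi$ are known from Yajima's work on wave operators \cite{Yaj1,Yaj2}. The recent classification by Cheng, Miao and Yao \cite{CMY} treats zero eigenvalues without resonance when $|V|\les\jp x^{-\delta}$, $\delta>7$. The threshold dispersive estimates of \cite{Bec} also require weights on $V$. Here no weight is used. We keep the exponent $s>\frac32$, which is the natural one at $p=1$, and do not optimize it for other values of $p$.

\subsection{The Hardy space endpoint}
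The operator $H(-\Delta)^{-1}=I+VG$ is bounded on $L^1$ and its range annihilates $\N$. By Theorem \ref{main}(2), $m(\sqrt H)H(-\Delta)^{-1}$ is therefore of weak type $(1,1)$ for every $V\in\K_0$.

The second half of \cite[Theorem 1.1]{BG3} states that this operator maps the Hardy space $\Ha$ to $L^1$. Besides the spectral hypotheses, it requires $V\in L^{3/2,\infty}$ and pointwise bounds on two derivatives of $m$. The authors suggest that these last two conditions may be unnecessary. We show that (\ref{hor}) suffices, but that some condition on $V$ is needed, and we identify it.

Fix a decomposition into real potentials, and a weight,
\be\label{split}
V=V_1+V_2,\qquad V_1\in C_c^\infty,\qquad\|V_2\|_\K\le\pi,\qquad w=(I+GV_2)^{-1}1.
\ee
The Neumann series gives $\frac23\le w\le\frac43$, and $\Delta w=V_2w$.

\begin{theorem}\label{hardy}
For $V\in\K_0$ the following are equivalent.
\begin{enumerate}
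\item $m(\sqrt H)H(-\Delta)^{-1}$ is bounded from $\Ha$ to $L^1$, with norm $\les M_s$, for every $m$ satisfying (\ref{hor}).
\item $m(\sqrt H)H(-\Delta)^{-1}$ is bounded from $\Ha$ to $L^1$ for every Mihlin multiplier $m$.
\item For all $r>0$ and all bounded $g$ supported in a ball of radius $r$,
\be\label{crit}
\Big|\int wVg\Big|\les r\|g\|_{BMO}.
\ee
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
The statements of Theorem \ref{hardy} hold if
\be\label{llogl}
\sup_{y,\,r}\frac1r\int_{B(y,r)}|V|\log(e+r^2|V|)\,dx<\infty,
\ee
and in particular if $V\in\K_0\cap L^{3/2,\infty}$. If $V\ge0$ or $V\le0$, they are equivalent to (\ref{llogl}). They fail for $V(x)=(x_1\log^2x_1)^{-1}\one_{(0,1/2)^3}(x)$, which belongs to $\K_0$.
\end{corollary}

A weight like $w$ appears in the twisted Hardy space of \cite{BG3}. For $V\ge0$, Dziuba\'nski and Zienkiewicz \cite{DZ} showed that multiplication by an $H$-harmonic function identifies the Hardy space of $H$ with $\Ha$, and that idea lies behind (\ref{crit}).

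\subsection{Distorted plane waves}
The wave propagator estimates used in \cite{BG3} require $\N=0$. We replace them by the following stationary estimate.

\begin{proposition}\label{waves}
Let $V\in\K_0$. For each $\xi\ne0$ the equation
$$
e(x,\xi)=e^{ix\cdot\xi}-\int\frac{e^{i|\xi||x-y|}}{4\pi|x-y|}V(y)e(y,\xi)\,dy
$$
has a unique bounded solution. There are $\psi_\xi\in\Sl$ with $\|\psi_\xi\|_\infty\les|\xi|^{-1}$ and $\|e(\cdot,\xi)-\psi_\xi\|_\infty\les1$.
\end{proposition}

The reduction to $\N$ in the proof follows the pattern of Jensen and Kato \cite{JK}. The point is that $V\psi$ automatically has just as many moments as the reduction needs. An and Li \cite{AL} obtain an expansion with bounded remainder for a pure resonance and $|V|\les\jp x^{-\delta}$, $\delta>3$. They also meet the condition $\int f\psi=0$, in a space-time estimate.

Solvability includes the absence of positive eigenvalues. In \cite{BG2} this is deduced from \cite{IJ,KT} under extra conditions on $V$, so we include a proof for $\K_0$. It adapts Sawyer's pointwise Carleman inequality \cite{Saw} to the Helmholtz equation, by means of Henrici's formula for axially symmetric solutions \cite{Hen}. The passage to multipliers uses finite speed of propagation, Plancherel estimates as in \cite{DOS}, and the Calder\'on--Zygmund argument of \cite{DM}, with a frequency cutoff that depends on position.

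\subsection{Notations}
Implicit constants may depend on $V$, $s$ and $p$. We write
\begin{itemize}
\item $\jp x=(1+|x|^2)^{1/2}$, $(f,g)=\int fg$ (bilinear), and $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$;
\item $R_0(\zeta)$, $\im\zeta\ge0$, for convolution with $e^{i\zeta|x|}/(4\pi|x|)$, so that $G=R_0(0)$;
\item $P_0$ for the orthogonal projection onto $\ker H$;
\item $C_0$ for the continuous functions vanishing at infinity;
\item $M$ for the Hardy--Littlewood maximal operator and $g_B$ for the mean of $g$ over $B$.
\end{itemize}

\section{Preliminaries}

Clearly $\int_{B(y,r)}|V|\le r\|V\|_\K$, and $R_0(\zeta)V$ has norm at most $\|V\|_\K/4\pi$ on $L^\infty$. The following properties hold for test functions and pass to $\K_0$ by approximation:
\begin{itemize}
\item $\|V\one_{|x|>R}\|_\K\to0$ as $R\to\infty$, and $\|V\one_E\|_\K\to0$ as $|E|\to0$;
\item $R_0(\zeta)V:L^\infty\to C_0$ is compact and norm continuous in $\zeta$, so $\dim\N<\infty$ and $G|V|\in C_0$;
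\item $(R_0(\lambda)V)^2\to0$ in norm on $L^\infty$ as $\lambda\to+\infty$.
\end{itemize}
For test functions, the last one follows from Agmon's bound $\|\chi R_0(\lambda)\chi\|_{L^2\to L^2}\les\lambda^{-1}$, $\chi\in C_c^\infty$ \cite{Agm}.

Schur's test gives $\int|V||u|^2\le\frac1{4\pi}\|V\|_\K\|\nabla u\|_2^2$. The form sum $H$ is bounded below and its domain lies in $L^\infty$ \cite{Sim}. For $u$ in the domain and $\im\zeta>0$,
\be\label{res}
(I+R_0(\zeta)V)u=R_0(\zeta)(H-\zeta^2)u.
\ee
Since $H\ge-\frac34\Delta+V_1$, there are finitely many negative eigenvalues $-\kappa_j^2$, with real orthonormal eigenfunctions $f_j$. For $\varrho=e^{\kappa_j\min(|x|,L)}$, (\ref{res}) gives $\varrho|f_j|\le G(|V|\varrho|f_j|)\le C+\frac14\|\varrho f_j\|_\infty$, uniformly in $L$. Hence
\be\label{agmon}
|f_j(x)|\les e^{-\kappa_j|x|}.
\ee

The full cosine propagator of $H$, bound states included, has its kernel supported in $|x-y|\le|t|$. This is classical for test function potentials, and it passes to the limit because convergence in $\K$ implies norm resolvent convergence with a uniform lower bound.

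Our decay estimates come from the next lemma. Here $\K$ denotes the functions of finite Kato norm.

\begin{lemma}\label{absorb}
Let $F\in\K$ and $N\ge0$, with $\int|y|^{N-1}|F|<\infty$. Suppose that, for some $A$ and $R$,
$$
|x|^N|F|\le A|V|\,G(|y|^N|F|)\ \text{ for }|x|>R,\qquad A\|V\one_{\{|x|>R,\ F\ne0\}}\|_\K\le\pi.
$$
Then $\||y|^NF\|_1+\sup_x|x|\,G(|y|^N|F|)(x)\le CR^N$, where $C$ depends only on $F$ and $R$.
\end{lemma}
\begin{proof}
Let $W=A|V|\one_{\{|x|>R,\ F\ne0\}}$ and $\|g\|_*=\sup_x|x|\,G|g|(x)$. Fatou's lemma gives $\|g\|_1\le4\pi\|g\|_*$. From $|x|\le|x-y|+|y|$ we get
$$
G(W|y|^{-1})(x)\le\frac{\|W\|_\K}{2\pi|x|}\le\frac1{2|x|}.
$$
So $WG$ has norm at most $\frac12$ both for $\|\cdot\|_*$ and on $L^1(|y|^{-1}dy)$. Put $g=|y|^N|F|$ and $g_0=g\one_{|y|\le R}$. Iterating $g\le g_0+WGg$ gives $g\le\sum_{n\ge0}(WG)^ng_0$, because the remainder tends to zero in $L^1(|y|^{-1}dy)$. Hence $\|g\|_*\le2R^N\|F\one_{|y|\le R}\|_*<\infty$.
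\end{proof}

\section{Positive energies}

\begin{lemma}\label{carleman}
There is an absolute constant $A$ with the following property. If $k>0$, $N\ge1$ is an integer, $F\in\K$, $\jp y^{N-1}F\in L^1$, and $\widehat F=0$ on the sphere $|\xi|=k$, then
$$
|x|^N|R_0(k)F(x)|\le A\,G(|y|^N|F|)(x).
$$
\end{lemma}
\begin{proof}
By rotation and scaling take $x=(0,0,1)$. Write $y=(y',a)$, $r=|y'|$, $\delta=1-a$ and $d=|x-y|$. We ignore the null set where $r\delta=0$. For a function $h$ of one complex variable let
$$
\A[h](y)=\frac1{2\pi}\int_0^{2\pi}h(a+ir\cos\theta)\cos(kr\sin\theta)\,d\theta.
$$
For $|\sigma|\le k$ we have $\A[e^{i\sigma z}]=e^{i\sigma a}J_0(r\sqrt{k^2-\sigma^2})$, an average of plane waves with $|\xi|=k$. So $(F,\A[e^{i\sigma z}])=0$. The $j$-th derivative of this average in $\sigma$ is $O(\jp y^j)$ near $\sigma=0$, so also $(F,\A[z^j])=0$ for $j<N$. Therefore $(F,\A[h])=0$ for
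$$
h(z)=\frac{\cos k(1-z)-z^N}{1-z}=\sum_{j<N}z^j-\int_0^k\sin\sigma(1-z)\,d\sigma.
$$
Likewise $(F,d^{-1}\sin kd)=0$. It thus suffices to show that $|d^{-1}\cos kd-\A[h]|\les|y|^N/d$ with an absolute constant.

The product formula for cosines and the substitution $\zeta=e^{i\theta}$ give
$$
\A\Big[\frac{\cos k(1-z)}{1-z}\Big]=\frac1{2\pi i}\oint_{|\zeta|=1}\frac{\cos k(\delta-ir\zeta)\,d\zeta}{\delta\zeta-\frac{ir}2(\zeta^2+1)}=\sgn\delta\,\frac{\cos kd}d,
$$
since the only pole in the disk is where $\delta-ir\zeta=d\sgn\delta$. If $\delta<0$ then $|y|>1$, so the discrepancy $2d^{-1}\cos kd$ is acceptable. It remains to prove that
\be\label{osc}
\pi\Big|\A\Big[\frac{z^N}{1-z}\Big]\Big|=\bigg|\int_{-r}^r\frac{(a+it)^N\cos(k\sqrt{r^2-t^2})}{(\delta-it)\sqrt{r^2-t^2}}\,dt\bigg|\les\frac{|y|^N}d.
\ee
As $|a+it|\le|y|$, this is clear when $|\delta|\ge r$. When $|\delta|<r$ we have $d\sim r$, and the part $|t|>r/2$ is equally clear.

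On $|t|\le r/2$ let $q(t)=(a+it)^Ne^{-i\tau t}$, where $\tau=Na/|y|^2$. With $\gamma=r/|y|$,
$$
r|q'(t)|=Nr|a+it|^{N-1}\frac{|r^2-iat|}{|y|^2}\le N\gamma^2\big(1-\tfrac34\gamma^2\big)^{\frac{N-1}2}|y|^N\les|y|^N.
$$
We may therefore freeze $q(t)/\sqrt{r^2-t^2}$ at $t=0$, at a cost of $O(|y|^N/r)$. What is left is to bound
$$
\int_{-r/2}^{r/2}\frac{e^{i\tau t}\cos(k\sqrt{r^2-t^2})}{\delta-it}\,dt
$$
uniformly. Let $t_0=\min(r/2,\sqrt{r/k})$. On $|t|\le t_0$ the cosine differs from $\cos kr$ by at most $kt^2/r$, which costs $O(1)$. Moreover
$$
\int_{-t_0}^{t_0}\frac{e^{i\tau t}\,dt}{\delta-it}=\int_{-t_0}^{t_0}\frac{\delta\cos\tau t}{\delta^2+t^2}\,dt-2\int_0^{t_0}\frac{t^2}{\delta^2+t^2}\,\frac{\sin\tau t}t\,dt=O(1)
$$
by the second mean value theorem. On $t_0<|t|\le r/2$, the phases $\tau t\pm k\sqrt{r^2-t^2}$ have second derivative of modulus at least $k/r=t_0^{-2}$. There $(\delta-it)^{-1}$ has supremum and variation $O(1/t_0)$, so van der Corput's lemma bounds this part by $O(1)$. This proves (\ref{osc}).
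\end{proof}

\begin{lemma}\label{invert}
For real $\lambda\ne0$, $I+R_0(\lambda)V$ is invertible on $L^\infty$. The inverses are uniformly bounded for $|\lambda|\ge\lambda_0>0$.
\end{lemma}
\begin{proof}
By Section 2 and complex conjugation, it suffices to prove injectivity for $\lambda>0$. Let $u\in L^\infty$, $F=Vu$ and $u=-R_0(\lambda)F$. Lemma \ref{absorb} with $N=0$ gives $F\in L^1$. The number $(F,\ov u)=\int V|u|^2$ is real, while its imaginary part is a nonzero multiple of $\int_{S^2}|\widehat F(\lambda\theta)|^2d\theta$. So $\widehat F=0$ on $|\xi|=\lambda$.

Take any $R>0$ with $A\|V\one_{\{|x|>R,\ F\ne0\}}\|_\K\le\pi$. Applying Lemmas \ref{carleman} and \ref{absorb} alternately gives $\||y|^NF\|_1\le CR^N$ for all $N$, so $F$ vanishes for $|y|>R$. Large $R$ qualify, so $F$ is supported in a smallest ball $|y|\le R_*$. If $R_*>0$, some $R<R_*$ also qualifies, because $V$ has small Kato norm on thin shells. Hence $F=0$ and $u=0$.
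\end{proof}

Thus $e(\cdot,\xi)=(I+R_0(|\xi|)V)^{-1}e^{ix\cdot\xi}$ is well defined and jointly continuous. Set $\FV f(\xi)=(f,\ov{e(\cdot,\xi)})$.

\begin{lemma}\label{spectral}
The spectrum of $H$ in $(0,\infty)$ is absolutely continuous. For bounded Borel $n$ and $f\in C_c^\infty$,
$$
(n(\sqrt H)f,\ov f)=(2\pi)^{-3}\int n(|\xi|)|\FV f(\xi)|^2\,d\xi.
$$
\end{lemma}
\begin{proof}
By (\ref{res}) and Lemma \ref{invert}, $(H-\zeta^2)^{-1}f$ extends continuously in $L^\infty$ to $\zeta=\pm\lambda\ne0$, with values $u_\pm=(I+R_0(\pm\lambda)V)^{-1}R_0(\pm\lambda)f$. Let $g=f-Vu_-$. Then $u_-=R_0(-\lambda)g$, so $g\in L^1$ by Lemma \ref{absorb}, and
$$
(I+R_0(\lambda)V)(u_+-u_-)=(R_0(\lambda)-R_0(-\lambda))g=\frac{i\lambda}{8\pi^2}\int_{S^2}e^{i\lambda x\cdot\theta}\,\widehat g(\lambda\theta)\,d\theta.
$$
For $|\xi|=\lambda$ we have $\widehat g(\xi)=(g,\ov e+R_0(-\lambda)V\ov e)=(g+Vu_-,\ov e)=\FV f(\xi)$. Hence
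$$
(u_+-u_-,\ov f)=\frac{i\lambda}{8\pi^2}\int_{S^2}|\FV f(\lambda\theta)|^2d\theta,
$$
and Stone's formula finishes the proof.
\end{proof}

\section{Zero energy states}

\begin{lemma}\label{decay}
If $\psi\in\N$, then $V\psi\in L^1$, $|\psi|\le G|V\psi|\les\jp x^{-1}$, and
\be\label{mono}
\psi(x)=-\frac{(V,\psi)}{4\pi|x|}+o(|x|^{-1}).
\ee
For $j=1,2$, $\psi\in\N_j$ if and only if the moments of $V\psi$ of order less than $j$ vanish. In that case $|y|^jV\psi\in L^1$ and $|\psi|\les\jp x^{-j-1}$. Finally, $\N_1=\ker H$.
\end{lemma}
\begin{proof}
The first two claims are Lemma \ref{absorb} with $N=0$. Treating $|y|\le|x|/2$ and $|y|>|x|/2$ separately, one checks that
\be\label{taylor}
\Big|\frac1{|x-y|}-\frac1{|x|}\Big|\le\frac{|y|}{|x||x-y|},\qquad
\Big|\frac1{|x-y|}-\frac1{|x|}-\frac{x\cdot y}{|x|^3}\Big|\les\frac{|y|^2}{|x|^2|x-y|}.
\ee
The first inequality gives (\ref{mono}), because $|y|\psi$ is bounded and $G|V|\in C_0$. So $\psi\notin L^2$ if $(V,\psi)\ne0$.

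If $(V,\psi)=0$, the same inequality lets us apply Lemma \ref{absorb} with $N=1$. We get $|y|V\psi\in L^1$ and $|\psi|\les\jp x^{-2}$. The second inequality now gives
$$
\psi(x)=-\frac1{4\pi|x|^3}\,x\cdot\int yV\psi\,dy+o(|x|^{-2}).
$$
So $\psi\notin L^{3/2}$ unless the first moments vanish. If they do, (\ref{taylor}) lets us apply Lemma \ref{absorb} with $N=2$.

If $\psi\in\N_1$, then $\|\nabla\psi\|_2^2=(V\ov\psi,GV\psi)<\infty$, so $\psi\in\ker H$. Conversely, for $u\in\ker H$, (\ref{res}) gives $u+R_0(i\kappa)Vu=\kappa^2R_0(i\kappa)u$. The right side tends to zero in $L^2$ as $\kappa\to0$, so $u\in\N$.
\end{proof}

Let $D_\zeta=R_0(\zeta)-G$. The norm of $D_\lambda V$ on $L^\infty$ equals that of $VD_\lambda$ on $L^1$, and it is $o(1)$ as $\lambda\to0$.

\begin{lemma}\label{expand}
Let $\psi\in\N$, $\varphi,\varphi'\in\N_1$ and $\chi\in\N_2$ range over bounded sets. As $\lambda\downarrow0$,
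\begin{gather}
\|D_\lambda V\psi\|_\infty\les\lambda,\qquad\|D_\lambda V\varphi\|_\infty\les\lambda^2,\qquad\|VD_\lambda V\varphi\|_1\les\lambda,\qquad\|VD_\lambda V\chi\|_1\les\lambda^2,\label{e1}\\
(V\psi,D_\lambda V\psi)=\frac{i\lambda}{4\pi}(V,\psi)^2+o(\lambda),\label{e2}\\
(V\varphi',D_\lambda V\varphi)=\lambda^2(\varphi',\varphi)+o(\lambda^2),\qquad(V\psi,D_\lambda V\chi)=\lambda^2(\psi,\chi)+O(\lambda^3).\label{e3}
\end{gather}
\end{lemma}
\begin{proof}
$D_\zeta$ is convolution with
$$
d_\zeta(x)=\frac{e^{i\zeta|x|}-1}{4\pi|x|}=\frac{i\zeta}{4\pi}\int_0^1e^{it\zeta|x|}dt.
$$
Thus $|d_\zeta|\les|\zeta|$ and $|\nabla d_\zeta|\les|\zeta|^2$. With Lemma \ref{decay} this gives the first two bounds in (\ref{e1}), and (\ref{e2}) follows by dominated convergence. We also have $|\nabla^jd_\lambda|\les\lambda^j/|x|$ for $j=1,2$. For $u\in\N_j$, Taylor's formula and the vanishing moments give
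$$
|D_\lambda Vu(x)|\les\lambda^j\int_0^1\int\frac{|y|^j|Vu(y)|}{|x-ty|}\,dy\,dt.
$$
Integrating against $|V(x)|$ proves the other two bounds.

As $\zeta\to0$ with $\im\zeta\ge0$, $\zeta^{-2}D_\zeta V\varphi$ converges pointwise and boundedly to
$$
U\varphi(x)=-\frac1{8\pi}\int|x-y|\,V\varphi(y)\,dy.
$$
The Hessian of $d_\lambda+\lambda^2|x|/8\pi$ is $O(\lambda^3)$, so $D_\lambda V\chi=\lambda^2U\chi+O(\lambda^3)$ in $L^\infty$. To identify the coefficients in (\ref{e3}), take $\zeta=i\kappa$. Since $V\varphi=\Delta\varphi$, we have $D_{i\kappa}V\varphi=\kappa^2R_0(i\kappa)\varphi$. Hence
$$
(V\psi,U\varphi)=-\lim_{\kappa\to0}(R_0(i\kappa)V\psi,\varphi).
$$
The functions $-R_0(i\kappa)V\psi$ tend to $\psi$ pointwise and are $O(\jp x^{-1})$. They converge in $L^2$ when $\psi\in\N_1$. So $(V\psi,U\varphi)=(\psi,\varphi)$ whenever $\varphi\in\N_2$ or $\psi\in\N_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{waves}]
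By Lemma \ref{invert} we can take $\psi_\xi=0$ unless $\lambda=|\xi|$ is small. If zero is a resonance, fix a real $\psi_0\in\Sl$ with $(V,\psi_0)=-4\pi$. Otherwise omit $\psi_0$ and put $c=0$ below. Write
$$
e(\cdot,\xi)=\psi+v,\qquad\psi=c\psi_0+\varphi,\qquad\varphi\in\N_1,
$$
with $v$ in a fixed closed complement of $\N$ in $L^\infty$. The Fredholm operator $I+GV$ is bounded below on that complement, and
$$
(I+GV)v+D_\lambda V\psi+D_\lambda Vv=e^{ix\cdot\xi}.
$$
Let $X=\lambda|c|$, $Y=\lambda\|\varphi\|_2$ and $Z=\|v\|_\infty$. By (\ref{e1}), $Z\les1+X+\lambda Y$. Pairing the equation with $Vu$, $u\in\N$, eliminates the first term:
\be\label{pair}
(Vu,D_\lambda V\psi)=(Vu,e^{ix\cdot\xi})-(VD_\lambda Vu,v).
\ee
For $u=\psi_0$ this reads
\be\label{c}
\lambda c\,(4\pi i+o(1))=-4\pi+o(1)(1+Z)+O(\lambda Y).
\ee
So $X\les1+\lambda Y+o(1)Z$, and therefore $X+Z\les1+\lambda Y$.

For normalized $u\in\N_j$ the right side of (\ref{pair}) is $O(\lambda^j(1+Z))$. Taking $u=\ov\varphi/\|\varphi\|_2$ and using (\ref{e1}) and (\ref{e3}), we find $Y\les1+X+Z\les1+\lambda Y$. Hence $X$, $Y$ and $Z$ are bounded for small $\lambda$.

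Finally take $u\in\N_2$. By (\ref{e3}) and (\ref{pair}), $\lambda^2(\psi,u)=O(\lambda^2+\lambda^3\|\psi\|_\infty)=O(\lambda^2)$. So the $\N_2$ component of $\psi$ is bounded, and we let $\psi_\xi$ be its $\Sl$ component.
\end{proof}

In the resonant case, (\ref{c}) gives the more precise statement, as $\xi\to0$,
\be\label{asym}
e(x,\xi)=\frac{i+o(1)}{|\xi|}\,\psi_0(x)+\varphi_\xi(x)+O(1),\qquad\varphi_\xi\in\Sl\cap\N_1,\qquad|\varphi_\xi(x)|\les\frac1{|\xi|\jp x^2}.
\ee

\section{Mihlin multipliers}

From now on $\lambda$, $\mu$ and $\nu$ are powers of $2$. We may assume that $M_s=1$ and $s\le2$, and we put $\epsilon=s-\frac32$. Let
$$
\Phi_\lambda=\phi(\sqrt H/\lambda),\qquad Q_\lambda=\beta(\sqrt H/\lambda),\qquad T_\lambda=T\Phi_\lambda,\qquad\omega_\lambda(x)=1+\frac1{\lambda\jp x}.
$$
For $q<3$, the means of $\omega_\lambda^q$ over balls of radius at least $1/\lambda$ are uniformly bounded.

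Fix a real basis $(\psi_j)_{j\geq1}$ of $\Sl$. For a finite measure $f$, with total variation $\|f\|_1$, set
$$
[f]_\lambda=\|f\|_1+\lambda^{-1}\sum_j|(f,\psi_j)|.
$$
Then $[\delta_y]_\lambda\les\omega_\lambda(y)$, and Proposition \ref{waves} gives
\be\label{fv}
|\FV f(\xi)|\les(1+\lambda/|\xi|)\,[f]_\lambda.
\ee
If $|n(\tau)|\les\jp\tau^{-4}$, it follows from Lemma \ref{spectral} that $n(\sqrt H)$ has a bounded continuous kernel, and
\be\label{plan}
n(\sqrt H)(x,y)=\frac1{(2\pi)^3}\int n(|\xi|)e(x,\xi)\ov{e(y,\xi)}\,d\xi,\qquad\|n(\sqrt H)f\|_2^2\les\int|n(|\xi|)\FV f(\xi)|^2d\xi.
\ee
The inequality extends to measures by approximation and Fatou's lemma. The kernel is symmetric because $H$ is real.

\begin{lemma}\label{kernels}
Let $f$ be a finite measure supported in $|y-y_0|\le1/\lambda$. For all $\rho\ge0$,
\be\label{tail}
\|T_\lambda f\|_2\les\lambda^{3/2}[f]_\lambda,\qquad\|T_\lambda f\|_{L^1(|x-y_0|\ge\rho)}\les(1+\lambda\rho)^{-\epsilon}[f]_\lambda.
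\ee
For $n\in C_c^\infty((0,\infty))$ and every $N$,
\begin{align}
|n(\sqrt H/\lambda)(x,y)|&\les_{n,N}\lambda^3(1+\lambda|x-y|)^{-N}\omega_\lambda(x)\omega_\lambda(y),\label{point}\\
|Q_\lambda(x,y)|&\les\lambda^3(1+\lambda|x-y|)^{-4}\omega_\lambda(x)\omega_\lambda(y)+\jp x^{-2}\jp y^{-2}.\label{low}
\end{align}
\end{lemma}
\begin{proof}
Each operator has the form $n(\sqrt H/\lambda)$ with $n$ even and compactly supported. Let $\rho\ge1/\lambda$ and $L=\lambda\rho$. Let $\eta\in C_c^\infty((-1,1))$ be even and equal to $1$ near $0$. For an integer $k\ge0$, with $k=0$ if $n=\beta$, write
$$
n=F+E,\qquad F=\tau^{2k}\,\mathcal F^{-1}\big[\eta(t/L)\,\widehat{\tau^{-2k}n}(t)\big].
$$
Then $F$ is an even entire Schwartz function, $\widehat F$ is supported in $[-L,L]$, and $|F(i\sigma)|\les\sigma^{2k}e^{L\sigma}$ for $\sigma\ge0$. By finite speed of propagation, the kernel of
$$
F(\sqrt H/\lambda)+F(0)P_0+\sum_jF(i\kappa_j/\lambda)f_j\otimes f_j
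$$
vanishes for $|x-y|>\rho$. By (\ref{agmon}) there is $c>0$ such that, for $|x-y|\ge2\rho$,
\be\label{outside}
n(\sqrt H/\lambda)(x,y)=E(\sqrt H/\lambda)(x,y)-F(0)P_0(x,y)+O\big(\lambda^{-2k}e^{-c(|x|+|y|)}\big).
\ee
Note that $F(0)=0$ when $k\ge1$.

The $L^2$ bound in (\ref{tail}) is immediate from (\ref{fv}) and (\ref{plan}), and it controls the $L^1$ norm on $|x-y_0|\le3/\lambda$. Now take $n=\phi\,m(\lambda\,\cdot)$ and $k=1$. Every derivative of $\widehat{\tau^{-2}n}$ lies in $\jp t^{-s}L^2$, so $\int(1+\tau^2)|E|^2d\tau\les L^{-2s}$. Hence
$$
\|E(\sqrt H/\lambda)f\|_2\les\lambda^{3/2}L^{-s}[f]_\lambda.
$$
By (\ref{outside}), the $L^1$ norm of $T_\lambda f$ on $3\rho\le|x-y_0|\le6\rho$ is
$$
\les\big(L^{3/2-s}+\lambda^{-2}\rho^3e^{-2c\rho}\big)[f]_\lambda\les L^{-\epsilon}[f]_\lambda.
$$
Summing over dyadic shells proves (\ref{tail}).

For $|x-y|\le2/\lambda$, (\ref{point}) and (\ref{low}) follow from (\ref{fv}) and (\ref{plan}). Otherwise take $\rho=|x-y|/2$. Since $n$ is smooth, $|E(\tau)|\les L^{-N}\jp\tau^{-4}$, so the first term in (\ref{outside}) obeys (\ref{point}). For (\ref{point}) choose $k\ge\max(N,1)$; the last term is then $O(\lambda^3L^{-2k-3})$. For (\ref{low}) use $|P_0(x,y)|\les\jp x^{-2}\jp y^{-2}$.
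\end{proof}

Let $\mu(y)$ be the largest power of $2$ not exceeding $1/\jp y$. Frequencies above $\mu(y)$ do not feel the slow states at $y$, since $\omega_\lambda(y)\le3$ for $\lambda\ge\mu(y)$. We split $T$ accordingly: $T=T'+T''$, where
\be\label{tpp}
T''f=\sum_{\lambda\le1}T_\lambda\big(f\one_{\jp y\le1/\lambda}\big).
\ee
By (\ref{tail}) the terms have $L^2$ norm $\les\lambda^{1/2}\|f\|_1$, so $T''$ is bounded from $L^1$ to $L^2$.

\begin{lemma}\label{cz}
$T'$ is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p\le2$.
\end{lemma}
\begin{proof}
The maximal operator $\mathcal Mh(z)=(M|h|^{5/3})^{3/5}(z)+\jp z^{-2}\|h\|_2$ is bounded on $L^2$. If $\nu\ge\mu(y)$ and $|z-y|\le2/\nu$, then $\jp z\le5\jp y$. So (\ref{low}) and H\"older's inequality on the balls $B(y,2^j/\nu)$ give
\be\label{max}
\int|Q_\nu(x,y)h(x)|\,dx\les\mathcal Mh(z).
\ee
Taking $z=y$ shows that $S_\nu f=\int Q_{\nu(y)}(\cdot,y)f(y)\,dy$ is $L^2$-bounded, for any measurable function $\nu\ge\mu$. Since $TQ_\nu=\sum_{\lambda\le\nu}T_\lambda$, we have $T''=TS_\mu$. Hence $T'=T(I-S_\mu)$ is $L^2$-bounded.

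Let $f\in L^1\cap L^2$ and $\alpha>0$. Let $I_n$, of side $\ell_n$, be the maximal dyadic cubes on which the mean of $|f|$ exceeds $\alpha$. Put $\Omega=\bigcup I_n$ and $b=f\one_\Omega$. Then
$$
|\Omega|\le\alpha^{-1}\|f\|_1,\qquad\int_{I_n}|f|\le8\alpha|I_n|,\qquad\|f-b\|_2^2\le\alpha\|f\|_1.
$$
Define $\nu(y)=\max(\mu(y),1/\ell_n)$ on $I_n$, and write
$$
T'f=T'(f-b)+T(S_\nu b-S_\mu b)+T(b-S_\nu b).
$$
If $y\in I_n$ and $\nu(y)\ne\mu(y)$, then (\ref{max}) applies to both $Q_{\nu(y)}$ and $Q_{\mu(y)}$, at every $z\in I_n$. Therefore
$$
|(S_\nu b-S_\mu b,h)|\les\alpha\sum_n|I_n|\inf_{I_n}\mathcal Mh\les\alpha|\Omega|^{1/2}\|h\|_2.
$$
So the first two terms have squared $L^2$ norm $\les\alpha\|f\|_1$. The third is dominated by
$$
\int\sum_{\lambda>\nu(y)}|T_\lambda(x,y)||b(y)|\,dy.
$$
By (\ref{tail}) for point masses, its integral outside $\bigcup3I_n$ is $\les\|f\|_1$. Chebyshev's inequality gives the weak type bound, and interpolation gives the rest.
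\end{proof}

\begin{lemma}\label{sum}
Let $p\in\{1,\frac32\}$ and $\gamma=3-3/p$. Suppose that $f_\lambda$ is supported in $|y-y_0|\le1/\lambda$ and $[f_\lambda]_\lambda\le\lambda^{-\gamma}$ for each $\lambda$. Then $\|\sum_\lambda|T_\lambda f_\lambda|\|_{L^{p,\infty}}\les1$.
\end{lemma}
\begin{proof}
Given $\alpha>0$, define $R$ by $\alpha=R^{\gamma-3}$. By (\ref{tail}),
$$
\sum_{\lambda\le1/R}\|T_\lambda f_\lambda\|_2\les R^{\gamma-3/2},\qquad\sum_{\lambda>1/R}\|T_\lambda f_\lambda\|_{L^1(|x-y_0|\ge R)}\les R^\gamma.
$$
The sum thus exceeds $\alpha$ on a set of measure $\les R^3+\alpha^{-2}R^{2\gamma-3}+\alpha^{-1}R^\gamma=3\alpha^{-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The splitting $T=T'+T''$ gives the extension to $L^1$. We apply Lemma \ref{cz} to $T'$, and Lemma \ref{sum} to (\ref{tpp}), with $f_\lambda=f\one_{\jp y\le1/\lambda}$.

(1) We always have $\lambda[f_\lambda]_\lambda\les\int|f|\jp y^{-1}\les\|f\|_{L^{3/2,1}}$. So $T$ maps $L^{3/2,1}$ to $L^{3/2,\infty}$. Interpolation with $L^2$ and duality give the bounds for $\frac32<p\le3$. If zero is not a resonance, then $\psi_j\in L^3$, and so $\lambda[f_\lambda]_\lambda\les\|f\|_{3/2}$.

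(2) If $f\in L^1$ annihilates $\Sl$, then
$$
|(f_\lambda,\psi_j)|=\Big|\int_{\jp y>1/\lambda}f\psi_j\Big|\les\lambda\|f\|_1.
$$
Hence $[f_\lambda]_\lambda\les\|f\|_1$, which gives the weak type bound. Choose $g_j\in C_c^\infty$ with $(g_j,\psi_k)=\delta_{jk}$, and let $\Pi f=f-\sum_j(f,\psi_j)g_j$. This projection is bounded on $L^1$ and on $L^{3/2,1}$. So $T\Pi$ is of weak type $(1,1)$ and of restricted weak type $(\frac32,\frac32)$, hence bounded on $L^p$ in between. Finally, $\Pi f=f$ when $f$ annihilates $\Sl$.

(3) The operator bounds follow from (2) by interpolation and duality. Since $[\delta_y]_\lambda=1$, Lemma \ref{sum} with $f_\lambda=\delta_y$ bounds the kernel $T(\cdot,y)=\sum_\lambda T_\lambda\delta_y$.
\end{proof}

For $\sigma\in\ell^\infty$ let $T^\sigma=\sum_\lambda\sigma_\lambda\Phi_\lambda$. Its symbol is a Mihlin multiplier with $M_s\les\|\sigma\|_\infty$.

\begin{proof}[Proof of Theorem \ref{sharp}]
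Suppose first that zero is a resonance. Let $f\in L^1$ and $J\ne0$, both possibly depending on $\lambda$, be such that
\be\label{hyp}
\FV f(\xi)=-i|\xi|^{-1}J\,(1+o(1))\quad\text{for }\lambda/2\le|\xi|\le2\lambda,\quad\text{as }\lambda\to0.
\ee
On the shell $\delta<\lambda|x|<2\delta$, (\ref{asym}) and (\ref{mono}) give $e(x,\xi)=i(|\xi||x|)^{-1}(1+O(\delta)+o(1))$. Fix $\delta$ small. Since $\phi\ge0$, (\ref{plan}) gives $|\Phi_\lambda f|\gtrsim|J|\lambda^2$ on this shell. Thus, for small $\lambda$,
\be\label{lower}
\|\Phi_\lambda f\|_{L^{q,\infty}}\gtrsim|J|\lambda^{2-3/q}.
\ee

(2) Take $f=|y|^{-2}\one_{1<|y|<1/\lambda}$. By (\ref{asym}), (\ref{hyp}) holds with $J=(f,\psi_0)\sim\log(1/\lambda)$, while $\|f\|_{3/2}\sim J^{2/3}$. So the $\Phi_\lambda$ are not uniformly of weak type $(\frac32,\frac32)$. Apply the uniform boundedness principle to the functionals $\sigma\mapsto(T^\sigma f,h)$, where $f,h\in L^2$ lie in the unit balls of $L^{3/2}$ and $L^{3,1}$. It shows that some $T^\sigma$ is not of weak type $(\frac32,\frac32)$.

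(1) By interpolation and duality it suffices to find a Mihlin multiplier unbounded on $L^{3/2}$. In the resonant case use (2). Otherwise $\N_1\ne\N_2$, so there is $g\in C_c^\infty$ with $P_0g\notin L^{3/2}$. By (\ref{agmon}), $P_cg\notin L^{3/2}$, and $m=1$ will do.

(3) Suppose that $m(\sqrt H)f\in L^{p,\infty}$ for all Mihlin multipliers. By Theorem \ref{main}(2), the same holds for $g=f-\Pi f\in C_c^\infty$, which does not annihilate $\Sl$ either. Then $m(\sqrt H)g\in L^q$ for $p<q\le2$. Taking $m=1$ gives $P_0g\in\N_2$, so $g$ annihilates $\Sl\cap\N_1$. Hence zero is a resonance and $J=(g,\psi_0)\ne0$. By (\ref{asym}), $g$ satisfies (\ref{hyp}). For $p<q<\frac32$, (\ref{lower}) then shows that $\|\Phi_\lambda g\|_q\to\infty$ as $\lambda\to0$. By uniform boundedness $T^\sigma g\notin L^q$ for some $\sigma$, a contradiction.
\end{proof}

\section{The Hardy space}

Call $B=B(y_0,r)$ \emph{admissible} if $r\le\jp{y_0}/10$. On $5B$ we then have $\jp x\ge5r$. Hence $|V_1|\les r^{-2}$ there, and $\omega_\lambda\les1$ for $\lambda\gtrsim1/r$. Fix a partition of unity $(\chi_j)$ subordinate to admissible balls $B(y_j,r_j)$, with $r_j=\jp{y_j}/10$, $|\nabla^k\chi_j|\les r_j^{-k}$, and $O(1)$ radii in each dyadic range.

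We use two standard facts about $BMO$; see \cite[Chapter IV]{Ste}. Let $B$ have radius $r$.
\begin{itemize}
\item[(a)] If $g$ is supported in $B$ and $\|g\|_{BMO}\le1$, then $\int_Be^{c|g|}\les r^3$. The mean of $|g|$ over any ball of radius $\rho$ is $\les\log(2+r/\rho)$.
\item[(b)] Let $\chi$ be supported in $B$, with $|\chi|+r|\nabla\chi|\les1$. Suppose that $\int_{3B}|u|\les r^3$, and that $u$ has mean oscillation $\les1$ on all balls in $3B$ of radius at most $r$. Then $\|\chi u\|_{BMO}\les1$.
\end{itemize}
The exponential bound is the John--Nirenberg inequality. The rest follows by comparing means over concentric dyadic balls.

A \emph{bump} for $B$ is a $C^1$ function $b$ supported in $B$ with $r|b|+r^2|\nabla b|+r^3|\Delta b|\le1$. For such $b$, the function $Hb=(I+VG)(-\Delta b)$ is supported in $B$, and $\|Hb\|_1\les1$. Atoms of the form $\Delta b$ are familiar from \cite{HLMMY}.

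\begin{lemma}\label{atoms}
Each $f\in\Ha$ can be written as $\sum c_n\Delta b_n$, where $\sum|c_n|\les\|f\|_{\Ha}$ and the $b_n$ are bumps for admissible balls.
\end{lemma}
\begin{proof}
If $a$ is a classical atom on the unit ball, then $|Ga|\les\jp x^{-2}$ and $|\nabla Ga|\les\jp x^{-3}$. A dyadic partition of unity writes $Ga$ as $C\sum_{k\ge0}2^{-k}b_k$, with $b_k$ a bump for $B(0,2^{k+1})$. Scaling, translation and the atomic decomposition \cite[Chapter III]{Ste} give the lemma apart from admissibility. An inadmissible ball of radius $r$ meets only balls $B(y_j,r_j)$ with $r_j\les r$. If $b$ is a bump for it, then $\chi_jb$ is $Cr_j/r$ times a bump for $B(y_j,r_j)$, and $\sum_{r_j\les r}r_j\les r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}]
Clearly (1) implies (2).

\smallskip
\emph{(3) implies (1).} The operator $T(I+VG)$ is of weak type $(1,1)$. By Lemma \ref{atoms} it therefore suffices to prove $\|THb\|_1\les1$, where $b$ is a bump for an admissible ball $B$ of radius $r$. The partial sums of $\sum T_\lambda$ converge strongly on $L^2$ and are uniformly bounded from $L^1$ to $L^{1,\infty}+L^2$, so they converge in measure on $L^1$ functions. By Fatou's lemma we may assume that the sum is finite.

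For $\lambda\le1/r$ we use $\FV(Hb)=|\xi|^2\FV b$ and apply (\ref{tail}) to the symbol $(\tau/\lambda)^2\phi(\tau/\lambda)m(\tau)$. This gives $\|T_\lambda Hb\|_1\les\lambda^2[b]_\lambda\les\lambda r$, which is summable.

Let $T_+=\sum_{\lambda>1/r}T_\lambda$. By (\ref{tail}) for point masses, $T_+Hb$ has $L^1$ norm $O(1)$ outside $2B$. By $L^2$ boundedness, $T_+\Delta b$ has $L^1$ norm $O(1)$ on $2B$. It remains to estimate $T_+(Vb)$ on $2B$. For $|h|\le\one_{2B}$,
$$
(T_+(Vb),h)=\int wV\,bu,\qquad u=w^{-1}T_+h.
$$
Here $u$ is bounded and $\|u\|_2\les r^{3/2}$. By (\ref{crit}) and (b), it is enough to bound the mean oscillation of $u$ on balls $B'=B(y,\rho)\subset3B$ with $\rho\le r$. By duality this follows from
\be\label{atom}
\|T_+(a/w)\|_1\les1\qquad\text{whenever }|a|\le\rho^{-3}\one_{B'}\text{ and }\int a=0.
\ee

The frequencies $\lambda>1/\rho$ in (\ref{atom}) are handled by $L^2$ boundedness on $2B'$ and by (\ref{tail}) outside it. Let $1/r<\lambda\le1/\rho$ and $|\xi|\sim\lambda$. The functions $w$ and $e=e(\cdot,\xi)$ are bounded and have Laplacians locally in $\K$, so they belong to $H^1_{loc}$. In the weak sense,
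$$
\operatorname{div}\big(w^2\nabla(e/w)\big)=w\Delta e-e\Delta w=(V_1-|\xi|^2)we.
$$
On $B(y,1/\lambda)\subset4B$ we have $|e|\les1$, and the right side is $O(\lambda^2)$. The De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} gives a fixed $\delta>0$ such that $e/w$ has oscillation $\les(\lambda\rho)^\delta$ on $B'$. Hence $|\FV(a/w)(\xi)|\les(\lambda\rho)^\delta$. Use (\ref{plan}) on $B(y,L/\lambda)$ and (\ref{tail}) outside it, to get
$$
\|T_\lambda(a/w)\|_1\les L^{3/2}(\lambda\rho)^\delta+L^{-\epsilon}.
$$
With $L=(\lambda\rho)^{-\delta/3}$ this is summable over $\lambda\le1/\rho$, and (\ref{atom}) follows.

\smallskip
\emph{(2) implies (3).} Let $g$ be bounded and supported in a ball $B$ of radius $r$, with $\|g\|_{BMO}\le1$. We may assume that $B$ is admissible. Indeed, (a) and (b) give $\|\chi_jg\|_{BMO}\les\log(2+r/r_j)$, and $\sum_{r_j\les r}r_j\log(2+r/r_j)\les r$.

Choose $b\in C_c^\infty(2B)$ with $b=1/r$ on $B$ and $\|\Delta b\|_{\Ha}\les1$. Let $f=Hb$ and $h=wg$. Then $(f,h)=r^{-1}\int wVg$, and we must show that this is $O(1)$. Note that $\|f\|_1\les1$ and $\|h\|_1+\|h\|_2^2\les r^3$.

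\emph{Step 1: a square function bound.} The map $(\sigma,a)\mapsto T^\sigma(I+VG)a$ sends $\ell^\infty\times\Ha$ to $L^1$. It is continuous in $a$ by hypothesis, and in $\sigma$ by the weak type bound and the closed graph theorem. So it is bounded. With $F_\lambda=\Phi_\lambda f$, Khinchin's inequality gives $\|(\sum|F_\lambda|^2)^{1/2}\|_1\les1$.

We upgrade this by Peetre's maximal function argument \cite{Pee}. Let $\Theta_\lambda=\vartheta(\sqrt H/\lambda)$, where $\vartheta\in C_c^\infty((0,\infty))$ equals $1$ on $[\frac12,2]$. Put
$$
F_\lambda^*(x)=\sup_y\frac{|F_\lambda(y)|}{\omega_\lambda(y)(1+\lambda|x-y|)^{20}},
$$
which is finite because $F_\lambda$ is bounded. From $F_\lambda=\Theta_\lambda F_\lambda$ and (\ref{point}),
$$
F_\lambda^*(x)\les\int\frac{\lambda^3\omega_\lambda|F_\lambda|\,dy}{(1+\lambda|x-y|)^{20}}\le F_\lambda^*(x)^{4/5}\int\frac{\lambda^3\omega_\lambda^{9/5}|F_\lambda|^{1/5}\,dy}{(1+\lambda|x-y|)^4}\les F_\lambda^*(x)^{4/5}\big(M|F_\lambda|^{3/5}(x)\big)^{1/3}.
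$$
The last step is H\"older's inequality, using $\frac95\cdot\frac32<3$. So $F_\lambda^*\les(M|F_\lambda|^{3/5})^{5/3}$. The Fefferman--Stein inequality in $L^{5/3}(\ell^{10/3})$ \cite[Chapter II]{Ste} now gives
\be\label{square}
\Big\|\Big(\sum_\lambda(F_\lambda^*)^2\Big)^{1/2}\Big\|_1\les1.
\ee

\emph{Step 2: a Carleson estimate.} Let $h_\lambda=\Theta_\lambda h$. We claim that, for every ball $B'$ of radius $\rho$ centered in $2B$,
\be\label{carl}
\sum_{\lambda\ge1/\rho}\int_{B'}|h_\lambda|^2\les\rho^3.
\ee
For $\rho>r$ this follows from the spectral theorem and $\|h\|_2^2\les r^3$. For $\rho\le r$, take a standard cutoff $\chi\in C_c^\infty(5B)$ equal to $1$ on $4B$, and write
$$
h=w(g-g_{B'})\one_{2B'}+\chi w(g-g_{B'})\one_{\R^3\setminus2B'}+g_{B'}\chi w.
$$
The first term has squared $L^2$ norm $\les\rho^3$. By (\ref{point}), the second contributes $O((\lambda\rho)^{-1})$ to $h_\lambda$ on $B'$. For the third, $\chi w$ lies in the domain of $H$, and
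$$
\Theta_\lambda(\chi w)=\lambda^{-2}\vartheta_1(\sqrt H/\lambda)\big(V_1\chi w-2\nabla\chi\cdot\nabla w-w\Delta\chi\big),\qquad\vartheta_1(\tau)=\tau^{-2}\vartheta(\tau).
$$
Since $|\nabla w|\les|V_2|*|x|^{-2}$, we have $\int_{5B}|\nabla w|\les r^2$. So the last two terms in the bracket have $L^1$ norm $\les r$, and they are supported at distance at least $r$ from $B'$. The first is $O(r^{-2})$. By (\ref{point}), $|\Theta_\lambda(\chi w)|\les(\lambda r)^{-2}$ on $B'$. As $|g_{B'}|\les\log(2+r/\rho)$, (\ref{carl}) follows.

\emph{Step 3: duality.} Let $\mu$ be the largest power of $2$ not exceeding $1/r$. By (\ref{low}), the functions $Q_\nu h$, $\nu\ge\mu$, are uniformly bounded on $2B$. They converge to $P_ch$ in $L^2$, so we may pair the limit with $f\in L^1(2B)$:
$$
(f,h)=\big(f,(I-P_c)h+Q_\mu h\big)+\sum_{\lambda>1/r}(F_\lambda,h_\lambda).
$$
The kernels of $I-P_c$ and $Q_\mu$ are $O(r^{-3})$ on $2B\times2B$, so the first term is $O(1)$. By (\ref{point}), $\|F_\lambda\|_2\les\lambda^{3/2}$ and $\|h_\lambda\|_{L^2(\R^3\setminus2B)}\les r^3\lambda^{3/2}(\lambda r)^{-4}$. So the exterior of $2B$ contributes $O(1)$ to the sum.

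On $2B$ we use the tent space inequality of Coifman, Meyer and Stein \cite[Theorem 1]{CMS}. In dyadic form it states that
$$
\sum_\lambda\int|u_\lambda v_\lambda|\les\Big\|\Big(\sum_\lambda\lambda^3\int_{B(x,1/\lambda)}|u_\lambda|^2\Big)^{1/2}\Big\|_{L^1_x}\ \sup_{y,\,\rho}\Big(\rho^{-3}\sum_{\lambda\ge1/\rho}\int_{B(y,\rho)}|v_\lambda|^2\Big)^{1/2}.
$$
Take $u_\lambda=F_\lambda\one_{2B}$ and $v_\lambda=h_\lambda\one_{2B}$ for $\lambda>1/r$. The two factors are bounded, by (\ref{square}) and (\ref{carl}). This proves (\ref{crit}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $g$ be supported in a ball $B$ of radius $r$, with $\|g\|_{BMO}\le1$. Young's inequality gives
$$
|Vg|\les|V|\log(e+r^2|V|)+r^{-2}e^{c|g|}.
$$
So (\ref{llogl}) and (a) imply (\ref{crit}). If $V\in L^{3/2,\infty}$, then $\int_B|V|^{5/4}\les r^{1/2}$. This implies (\ref{llogl}), because $\log(e+t)\les1+t^{1/4}$.

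Conversely, let $V$ have one sign and satisfy (\ref{crit}). Put $F=r^2|V|\one_B$, which we may assume is nonzero. Since $\|F\|_1\les r^3$, there is $C_1=C_1(V)$ with $MF\le C_1$ outside $2B$. By the theorem of Coifman and Rochberg \cite{CR}, $\|\log MF\|_{BMO}$ is bounded by an absolute constant. Apply (\ref{crit}) to $g=\min(\log^+(MF/C_1),n)$ and let $n\to\infty$. We obtain $\int_B|V|\log^+(r^2|V|/C_1)\les r$, which gives (\ref{llogl}).

Finally, $\|v(x_1)\one_{(0,1/2)^3}\|_\K\les\|v\|_{L^1(0,1/2)}$, because $|x|^{-1}$ is locally integrable on planes. The stated example is therefore the limit in $\K$ of its bounded truncations, so it lies in $\K_0$. It is nonnegative and is not in $L\log L$.
\end{proof}

\end{document}
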